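\documentclass[twocolumn,floats,pre]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Quantum Action Principle for a Closed Bosonic String.\\ Exact Spectrum and Covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum action principle of Gorobey and Lukyanenko is applied to a closed bosonic string in any dimension, with unrestricted variations of the Lagrangian multipliers. For an arbitrary transition we find exactly how much covariance survives the anomaly, which answers their open question. All stationary states with positive multipliers are constructed, and their energies are computed. Besides the integer mass levels there are infinite series of fractional levels, accumulating at each positive integer from below. One local counterterm restores full world-sheet covariance in every dimension. With this term the energy of a non-stationary state is the Floquet exponent of a Hill equation.
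\end{abstract}

\maketitle

\section{\textbf{INTRODUCTION}}

This paper determines the stationary states and the residual covariance of a closed bosonic string quantized by the quantum action principle (QAP). The Hamiltonian of a covariant system is a combination $\lambda_aC_a$ of constraints with Lagrangian multipliers. Dirac's method \cite{D} requires the operators $\widehat C_a$ to annihilate physical states. For a string the Virasoro anomaly makes this impossible, and only half of these conditions are usually kept \cite{GSW}. In QAP \cite{GLL,GL} one evolves a state with the Hamiltonian $\lambda_a\widehat C_a$, writes the transition amplitude as $\exp(i\Lambda/\hbar+R)$, and requires
\begin{equation}
\delta\Lambda/\delta\lambda_a=0. \label{qap}
\end{equation}
The phase $\Lambda$ is called the quantum action. Auxiliary variables keep the time coordinate $x^0$ classical.

Gorobey and Lukyanenko \cite{GL} applied this principle to the closed string. They took the multipliers independent of the world-sheet time $\tau$ and argued by scaling that a stationary state has $\Lambda=Wt$, where $t$ is the elapsed time and the energy $W$ has degree $1/2$ in the quantum numbers. They did not prove that a stationary point exists or compute $W$. They also left open how far Eq.~(\ref{qap}) fixes the multipliers in the presence of the anomaly. Their later work turned to other systems, such as gravity \cite{GLG}, and we know of no solution of the string problem.

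We solve it for every dimension $D\geq2$ and every normal-ordering constant $a$. There are three results.

First, at every stationary point of every transition, both multipliers obey
\begin{equation}
(D-1)N'''+(D-1-24a)N'=0, \label{intro1}
\end{equation}
where a prime is the derivative along the string. Hence at most three reparameterization modes survive in each chiral sector, even for $D=26$.

Second, the energies of all stationary states with positive multipliers are
\begin{equation}
W=\sqrt{P^2+8\pi\hbar\gamma(\nu-a)}>0. \label{intro2}
\end{equation}
Here $P$ is the spatial momentum, $\gamma$ is the tension, and $\nu$ is either a non-negative integer or a fraction
\begin{equation}
\nu=\frac{k_1k_2-j_1j_2}{k_1+k_2-j_1-j_2}, \label{nu}
\end{equation}
formed from non-negative integers with $\max(j_1,j_2)<\min(k_1,k_2)$. All these levels occur, and we give all the corresponding states.

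Third, a counterterm of order $\sqrt\hbar$ in the auxiliary variables removes the restriction (\ref{intro1}) in every dimension. The formula (\ref{intro2}) persists with $a=(D-1)/24$, and the evolution of non-stationary states can be solved as well.

The integer levels are familiar from quantization in a timelike gauge, both with unrestricted spatial oscillators \cite{R} and with Virasoro conditions on them \cite{JPP}. The closest result beyond them is due to Bagchi, Banerjee, Rasulian and Sheikh-Jabbari \cite{BBRS}. They impose the constraints on matrix elements and find integer and half-integer levels. Their class II states, symmetric superpositions without level matching, correspond to $j_1=j_2$, $k_1=k_2$ in Eq.~(\ref{nu}). The remaining levels and the completeness of the list appear to be new.

We use several known ideas. An anomaly makes constraints second class \cite{F}, and in a semiclassical theory it has to be compensated in the classical sector \cite{GK}. Our counterterm is a classical version of a background charge \cite{CT,My} and has the form of the Miura map \cite{Mi}. The relation of Hill's equation to Virasoro orbits, and the minimum of the energy on an orbit, are treated in \cite{BFP}.

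Section II solves a particle model with two constraints. Section III treats arbitrary transitions of the string, and Section IV reduces its stationary states to the particle model. Section V deals with non-stationary states. We set $\hbar$, $8\pi\gamma$ and the velocity of light equal to one.

\section{\textbf{QUANTUM ACTION PRINCIPLE FOR A PARTICLE WITH TWO CONSTRAINTS}}

Consider a particle with momentum $P$ and two commuting internal observables $n_\pm$, whose joint spectrum consists of all pairs of non-negative integers. Its constraints are $p_0^2-M_\pm$, where
\begin{equation}
M_\pm=P^2+n_\pm-a.
\end{equation}
Let $\omega_\pm>0$ be the integrals of the two multipliers, and let $x^0$ run from $0$ to $t$ with momentum $W$. After elimination of the auxiliary variables \cite{GL}, the quantum action for the transition of a unit vector $\psi$ into itself is
\begin{align}
\Lambda&=Wt-(\omega_++\omega_-)W^2+\arg K, \label{Lpart}\\
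K&=\langle\psi|e^{i(\omega_+M_++\omega_-M_-)}|\psi\rangle. \notag
\end{align}
We look for $\psi$ and $W$ such that a stationary point with $|K|=1$ exists for every $t>0$. The equality $|K|=1$ means that $\psi$ is an eigenvector of the exponential. Variation of $W$ and $\omega_\pm$ then gives
\begin{equation}
t=2W(\omega_++\omega_-),\quad W^2=\langle M_+\rangle=\langle M_-\rangle. \label{part}
\end{equation}
Thus $\langle n_+\rangle$ and $\langle n_-\rangle$ have a common value $\nu$, and $W$ is given by Eq.~(\ref{intro2}).

Let $S$ be the set of pairs $(n_+,n_-)$ at which $\psi$ has a nonzero component. The eigenvector property says that $\omega_+\delta_++\omega_-\delta_-\in2\pi\mathbb Z$ for every difference $\delta$ of two points of $S$. By Eq.~(\ref{part}), both $\omega_\pm$ tend to zero with $t$. Any two given differences are therefore orthogonal to $(\omega_+,\omega_-)$ for small $t$, and so are parallel. Hence $S$ lies on a line of negative slope. This line contains the mean $(\nu,\nu)$, so that for some $r,s>0$
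\begin{equation}
(rn_++sn_-)\psi=(r+s)\nu\psi,\quad \langle n_\pm\rangle=\nu. \label{bal}
\end{equation}
We call such a vector \emph{balanced at level $\nu$}. Its set $S$ is finite.

Conversely, let $\psi$ be balanced with $P^2+\nu-a>0$. Solve Eq.~(\ref{part}) with $\omega_+/\omega_-=r/s$. Then $|K|=1$ and $\arg K=(\omega_++\omega_-)W^2$, so that $\Lambda=Wt$.

It remains to list the levels. If $S$ is one point, $\nu$ is an integer, and every non-negative integer occurs. Otherwise $S$ has points $(j_1,k_1)$ and $(k_2,j_2)$ on opposite sides of $(\nu,\nu)$, with $j_{1,2}<\nu<k_{1,2}$. The three points are collinear, that is,
\begin{equation}
(k_1-\nu)(k_2-\nu)=(\nu-j_1)(\nu-j_2). \label{col}
\end{equation}
This is Eq.~(\ref{nu}). Each value (\ref{nu}) is realized by the balanced vector
\begin{equation}
\psi\propto\sqrt{k_2-j_2}\,|j_1,k_1\rangle+\sqrt{k_1-j_1}\,|k_2,j_2\rangle, \label{two}
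\end{equation}
where $|n_+,n_-\rangle$ denotes any unit vector with the indicated eigenvalues.

Suppose that $n<\nu\leq n+1-\eta$, with $n$ an integer and $\eta>0$. Then $j_{1,2}\leq n$, and Eq.~(\ref{col}) gives $k_{1,2}-\nu\leq(n+1)^2/\eta$. Such an interval therefore contains finitely many levels. On the other hand, $j_1=j_2=n$, $k_1=n+1$, $k_2=n+l$ gives $\nu=n+l/(l+1)$ for every $l\geq1$. So the levels accumulate exactly at the positive integers, and only from below. For $\nu<1$ we need $j_1=j_2=0$ and $\min(k_1,k_2)=1$, and the spectrum begins with
\begin{equation}
\nu=0,\ \tfrac12,\ \tfrac23,\ \tfrac34,\ \tfrac45,\ \ldots
\end{equation}

\section{\textbf{QUANTUM ACTION PRINCIPLE FOR A STRING WITH ARBITRARY MULTIPLIERS}}

We give $\sigma$ the period $2\pi$ and write $\oint=(2\pi)^{-1}\int_0^{2\pi}d\sigma$. Dots and primes denote derivatives in $\tau$ and $\sigma$, and all functions are real and smooth. The extended action is
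\begin{align}
I=\int_0^1\! d\tau\oint\Big\{&p_\mu\dot x^\mu-\sum_\pm N_\pm\big[F(d_\pm)-T_\pm\big]\notag\\
&-\sum_\pm\lambda_\pm\big[d_\pm-p_0\mp\tfrac14x^{0\prime}\big]\Big\}, \label{act}
\end{align}
where $T_\pm=\sum_i(p_i\mp x^{i\prime}/4)^2$ and
\begin{equation}
F(d)=d^2+qd',\qquad q\geq0.
\end{equation}
For $q=0$ this is the action of \cite{GL} in our units, with $N_\pm$ proportional to their $N_{1,2}$. The term with the constant $q$ is the counterterm. As in \cite{GL}, $N_\pm$, $\lambda_\pm$ and $d_\pm$ remain numerical functions after quantization, and the wave functional factorizes into a time part and a spatial part.

\subsection{The time coordinate}

The initial state of $x^0$ is the packet
\[
\exp\oint\big[-(x^0)^2/4\varepsilon^2+ipx^0\big]
\]
with momentum $p(\sigma)$. Its Schr\"odinger equation is of first order. The characteristic that ends on a prescribed final profile $X(\sigma)$ is
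\begin{equation}
x(\tau)=X+\int_\tau^1(\lambda_++\lambda_-)\,d\tilde\tau .
\end{equation}
Integration along it gives the modulus $\exp[-\oint x(0)^2/4\varepsilon^2]$ and the phase
\begin{align}
\Lambda_0=\oint p\,x(0)-\int_0^1\!d\tau\oint\sum_\pm\big[&N_\pm F(d_\pm)\notag\\
&+\lambda_\pm(d_\pm\mp\tfrac14x')\big]. \label{L0}
\end{align}
The limit $\varepsilon\to0$ imposes $x(0)=0$, which is also the condition of stationarity in $p$. The energy is the derivative of the phase under a constant shift of $X$:
\begin{equation}
W=\oint p .
\end{equation}

Variation of $d_\pm$ and $\lambda_\pm$ gives
\begin{align}
\lambda_\pm&=-2N_\pm d_\pm+qN_\pm', \label{lam}\\
d_\pm&=p\pm\tfrac14x'-\tfrac14\int_0^\tau(\lambda_+-\lambda_-)'\,d\tilde\tau .
\end{align}
Since $x(0)=0$, the second equation reads $d_\pm=p\mp\frac12\int_0^\tau\lambda_\pm'd\tilde\tau$. Equivalently,
\begin{equation}
\dot d_\pm=\pm\big(N_\pm d_\pm-\tfrac q2N_\pm'\big)',\qquad d_\pm(0)=p. \label{d}
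\end{equation}
To solve this, define $\phi_\pm(\tau,\sigma)$ by
\begin{equation}
\dot\phi_\pm=\pm N_\pm\phi_\pm',\qquad\phi_\pm(0,\sigma)=\sigma. \label{phi}
\end{equation}
At each $\tau$ these belong to the group $\mathcal D$ of increasing diffeomorphisms of the line that commute with the shift by $2\pi$. For $\phi\in\mathcal D$ put
\begin{equation}
\phi^*p=(p\circ\phi)\phi'-\frac q2\frac{\phi''}{\phi'} .
\end{equation}
This operation preserves $\oint p$, and $(\phi\circ f)^*p=f^*\phi^*p$.

Let $\Pi$ be a primitive of $p$, and set $Y_\pm=\Pi\circ\phi_\pm-\frac q2\ln\phi_\pm'$. Equation (\ref{phi}) gives $\pm\dot Y_\pm=N_\pm Y_\pm'-\frac q2N_\pm'$. Hence
\begin{equation}
d_\pm=Y_\pm'=\phi_\pm^*p,\qquad\lambda_\pm=\mp2\dot Y_\pm . \label{sol}
\end{equation}
The condition $x(0)=0$ becomes $X=2(Y_+-Y_-)$ at $\tau=1$, or
\begin{equation}
X=2\int_{\Phi_-}^{\Phi_+}p\,d\tilde\sigma-q\ln\frac{\Phi_+'}{\Phi_-'},\quad\Phi_\pm\equiv\phi_\pm(1,\cdot). \label{X}
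\end{equation}

\subsection{The spatial coordinates}

In the Fock space with total momentum $P$,
\begin{equation}
T_\pm(\sigma)=\sum_mL^\pm_me^{\pm im\sigma}-a,\quad L_0^\pm=P^2+n_\pm,
\end{equation}
where $n_\pm$ are the oscillator levels. Thus $\oint T_\pm=M_\pm$. The two families commute, and each obeys \cite{GSW}
\begin{equation}
[L_m,L_l]=(m-l)L_{m+l}+\frac c{12}(m^3-m)\delta_{m,-l}, \label{vir}
\end{equation}
with $c=D-1$. The propagator satisfies
\begin{equation}
\dot U_\tau=i\oint(N_+T_++N_-T_-)\,U_\tau,\qquad U_0=1. \label{U}
\end{equation}

All states below are smooth unit vectors, meaning that they lie in the domain of every power of $n_++n_-$. Matrix elements of $T_\pm(\sigma)$ between such vectors are smooth in $\sigma$. We use the integrability of unitary positive-energy representations of the Virasoro algebra \cite{GW,TL} in the following form. Equation (\ref{U}) has a unitary solution which preserves smooth vectors and, on them, depends smoothly on $\tau$ and $N_\pm$. Up to a phase, $U_1$ depends only on the pair $\Phi=(\Phi_+,\Phi_-)$, and
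\begin{equation}
U(\Phi\circ\widetilde\Phi)\propto U(\widetilde\Phi)U(\Phi). \label{rep}
\end{equation}

For a transition $\psi\to\chi$ with $K=\langle\chi|U_1|\psi\rangle\neq0$, the quantum action is $\Lambda=\Lambda_0+\arg K$, defined modulo $2\pi$. First-order perturbation theory gives
\begin{equation}
\delta\arg K=\int_0^1d\tau\oint\sum_\pm u_\pm\,\delta N_\pm,
\end{equation}
where
\begin{equation}
u_\pm(\tau,\sigma)=\mathrm{Re}\,\frac{\langle\chi|U_1U_\tau^\dagger T_\pm(\sigma)U_\tau|\psi\rangle}{K} \label{u}
\end{equation}
is the real part of a weak value \cite{AAV}. If $|K|=1$, then $\chi\propto U_1\psi$, and $u_\pm$ is the mean of $T_\pm$ in the state $U_\tau\psi$.

\subsection{Conditions of stationarity}

Stationarity in $N_\pm$ now takes the form
\begin{equation}
C_\pm\equiv F(d_\pm)-u_\pm=0\quad\text{for all }\tau,\sigma. \label{C}
\end{equation}
We differentiate both terms in $\tau$, omitting the index $\pm$. Equation (\ref{d}) gives
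\begin{equation}
\pm\dot F=NF'+2N'F-\frac{q^2}2N''' .
\end{equation}
The derivative of $U_\tau^\dagger TU_\tau$ is $-iU_\tau^\dagger[\oint NT,T]U_\tau$. By Eq.~(\ref{vir}),
\begin{equation}
\pm\dot u=Nu'+2N'u-\frac c{12}N'''-\frac{c-24a}{12}N'.
\end{equation}
The last two terms multiply the unit operator, so they do not depend on $\psi$ or $\chi$. Subtraction yields
\begin{align}
\pm\dot C&=NC'+2N'C+\tfrac1{12}\mathcal AN, \label{prop}\\
\mathcal AN&\equiv(c-6q^2)N'''+(c-24a)N'. \notag
\end{align}
If $C$ vanishes identically, then $\mathcal AN=0$. If $\mathcal AN=0$, the solution of Eq.~(\ref{prop}) is $C(\tau)=(C(0)\circ\phi)\,\phi'^2$. Equation (\ref{C}) is therefore equivalent to the two conditions
\begin{gather}
\mathcal AN_\pm=0\quad\text{for all }\tau, \label{A}\\
F(p)=u_+(0,\cdot)=u_-(0,\cdot). \label{init}
\end{gather}

A mode $e^{im\sigma}$ solves Eq.~(\ref{A}) when $m=0$ or $(c-6q^2)m^2=c-24a$. The solutions form the Lie algebra of a subgroup $G\subset\mathcal D$, and Eq.~(\ref{A}) says that both paths $\phi_\pm(\tau)$ stay in $G$. There are three cases.

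(A) Only $m=0$ is allowed. Then $G$ is the group of translations.

(B) The allowed modes are $0,\pm m_0$ for one integer $m_0>0$. Then $G\cong\widetilde{SL}(2,\mathbb R)$ consists of the $\phi$ for which $e^{im_0\phi}$ is a M\"obius transform of $e^{im_0\sigma}$.

(C) All modes are allowed, and $G=\mathcal D$. This happens if and only if
\begin{equation}
q^2=\frac{D-1}6,\qquad a=\frac{D-1}{24}. \label{crit}
\end{equation}

The remaining conditions, (\ref{X}) and (\ref{init}), contain the multipliers only through the end points $\Phi_\pm$, because the phase of $U_1$ cancels in Eq.~(\ref{u}). Each of the three groups is simply connected. Two pairs of paths in $G$ with the same end points are thus joined by a smooth homotopy with fixed ends. If one pair is stationary, so is every member of the homotopy, and $\Lambda$ is constant along it. We have proved the first result.

\medskip\noindent\textbf{Theorem 1.} \emph{For arbitrary $\psi$, $\chi$ and $X$, a configuration with $K\neq0$ is stationary if and only if it satisfies Eqs.~(\ref{sol}), (\ref{X}), (\ref{A}) and (\ref{init}). At a stationary point the paths $\phi_\pm$ lie in $G$. All other paths in $G$ with the same end points are also stationary, with the same $|K|$ and $e^{i\Lambda}$. The full world-sheet gauge freedom survives exactly under the conditions (\ref{crit}).}
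\medskip

For $q=0$, Eq.~(\ref{A}) is Eq.~(\ref{intro1}). In particular, $a=0$ gives case (B) with $m_0=1$. Every $a>0$ gives case (A), in which the multipliers cannot depend on $\sigma$ at all.

\section{\textbf{STATIONARY STATES OF A STRING}}

We call $(\psi,p)$ a \emph{stationary state} if, for every $t>0$, the transition $\psi\to\psi$ with $X\equiv t$ has a stationary point with initial momentum $p$, multipliers $N_\pm>0$ and $|K|=1$. The multipliers may depend on $\tau$, $\sigma$ and $t$. We keep $q\geq0$ and $a$ arbitrary.

\subsection{Reparameterizations and a normal form}

For $f\in G$ let $V(f)=U(f,f)$, the operator that reparameterizes the string. Consider the substitution
\begin{equation}
(\psi,\chi,p,N_\pm)\to\Big(V(f)\psi,\,V(f)\chi,\,f^*p,\,\frac{N_\pm\circ f}{f'}\Big). \label{sub}
\end{equation}
It replaces $\phi_\pm$ by $f^{-1}\circ\phi_\pm\circ f$, and so preserves Eq.~(\ref{A}) and the positivity of $N_\pm$. It preserves $|K|$ by Eq.~(\ref{rep}). Up to a common constant, $Y_\pm$ becomes $Y_\pm\circ f-\frac q2\ln f'$, so Eq.~(\ref{X}) with $X\equiv t$ is preserved. Finally, Eq.~(\ref{prop}), applied along a path in $G$ from the identity to $f$, shows that
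\begin{equation}
F(p)=\langle T_\pm\rangle_\psi\ \Longrightarrow\ F(f^*p)=\langle T_\pm\rangle_{V(f)\psi}. \label{cov}
\end{equation}
Hence (\ref{sub}) maps stationary points with $|K|=1$ and $X\equiv t$ to stationary points of the same kind, with the same $W$.

For $q>0$ we need three facts.

(i) \emph{If $X\equiv t\neq0$, then $W\neq0$.} Indeed, at $\tau=1$ we have $e^{-2Y_+/q}=e^{-t/q}e^{-2Y_-/q}$. If $W=0$, then $\Pi$ is periodic, and a change of variable gives $\oint e^{-2Y_\pm/q}=\oint e^{-2\Pi/q}$ for both signs. This forces $t=0$.

(ii) \emph{If $W=\oint p\neq0$, then $p=g^*W$ for some $g\in\mathcal D$, unique up to an additive constant.} For $v=1/g'$ the equation $p=g^*W$ reads
\begin{equation}
pv-\tfrac q2v'=W.
\end{equation}
It has exactly one periodic solution, since the homogeneous equation has no nonzero one. This solution has no zeros, because $v'$ would take the same nonzero value at all of them. Dividing by $v$ and averaging gives $\oint v^{-1}=1$. So $v>0$, and $g=\int d\sigma/v$ belongs to $\mathcal D$.

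(iii) \emph{If $F(d)=F(p)$ and $\oint d=\oint p$, then $d=p$.} The difference $z=d-p$ obeys $qz'+(d+p)z=0$. It has zero mean, so it vanishes somewhere, and hence everywhere.

\subsection{Reduction to the particle}

Let $(\psi,p)$ be a stationary state. For each $t$ we have $U_1\psi\propto\psi$, so $u_\pm(1,\cdot)=u_\pm(0,\cdot)$. Equation (\ref{C}) then gives
\begin{equation}
F(\Phi_\pm^*p)=F(p).
\end{equation}
For $q=0$ this says that $\Phi_\pm$ preserve the measure $|p|\,d\sigma$, which is nonzero by Eq.~(\ref{X}). For $q>0$ it gives $\Phi_\pm^*p=p$ by (iii). By (i) and (ii), $p=g^*W$ and $g\circ\Phi_\pm-g$ is constant, so $\Phi_\pm$ preserve $g'd\sigma$. In either case there is an invariant measure on the circle which has no atoms and does not depend on $t$.

It follows that one element $f\in G$ turns all the maps $f^{-1}\circ\Phi_\pm\circ f$ into translations. In case (A) take the identity, and in case (C) take $f=g^{-1}$. In case (B) push the measure forward by $\sigma\mapsto e^{im_0\sigma}$ and normalize it. A probability measure without atoms on the unit circle has a conformal barycenter in the open disc, which is equivariant under M\"obius maps of the disc \cite{DE}. All the $\Phi_\pm$ fix this point. Choose $f$ whose M\"obius map sends the origin to it. The conjugated maps fix the origin and so are rotations.

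After the substitution (\ref{sub}) we thus have $\Phi_\pm=\sigma\pm\omega_\pm$, with $\omega_\pm>0$ by Eq.~(\ref{phi}). Equation (\ref{X}) becomes
\begin{equation}
t=2\int_{\sigma-\omega_-}^{\sigma+\omega_+}p\,d\tilde\sigma .
\end{equation}
Its average gives $t=2W(\omega_++\omega_-)$. Its derivative shows that $t/2W$ is a period of $p$. Since this holds for every $t>0$, we have $p\equiv W$. The average of Eq.~(\ref{init}) now gives $W^2=\langle M_\pm\rangle$, and $\psi$ is an eigenvector of $U_1\propto e^{i(\omega_+M_++\omega_-M_-)}$. These are the conditions of Section II, so $\psi$ is balanced.

Conversely, let $\psi$ be balanced with $W^2=P^2+\nu-a>0$. For $m\neq0$ the vector $L_m^\pm\psi$ belongs to a different eigenvalue of $rn_++sn_-$, and is orthogonal to $\psi$. Hence $\langle T_\pm(\sigma)\rangle=W^2$ for all $\sigma$. Take $p\equiv W>0$ and the constants $N_\pm=\omega_\pm$ of Section II. All conditions of Theorem 1 hold. Equation (\ref{L0}) gives $\Lambda_0=(\omega_++\omega_-)W^2$, which equals $\arg K$, so that $\Lambda=Wt$.

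Applying (\ref{sub}), we obtain the stationary state $(V(f)\psi,f^*W)$ with multipliers $\omega_\pm/f'$. Its action is again $Wt$. To see this, move $f$ from the identity along a path in $G$. Every configuration on the path is stationary, so $\Lambda$ can change only through the boundary vector $\psi_f=V(f)\psi$. This is an eigenvector of the corresponding $U_1$, and its variation changes $K$ by $K\,\delta\langle\psi_f|\psi_f\rangle=0$. We have proved the main result.

\medskip\noindent\textbf{Theorem 2.} \emph{For all $D\geq2$, $a$ and $q\geq0$, the stationary states are exactly the pairs $(V(f)\psi,f^*W)$, where $f\in G$, the vector $\psi$ is balanced at a level $\nu$, and $W=\sqrt{P^2+\nu-a}>0$. The levels are the non-negative integers and the fractions (\ref{nu}). The multipliers $N_\pm=\omega_\pm/f'$, with $\omega_+/\omega_-=r/s$ and $\omega_++\omega_-=t/2W$, give a stationary point with $\Lambda=Wt$.}
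\medskip

\subsection{Comparison with earlier definitions}

In \cite{GL} one starts from an eigenvector of the spatial Hamiltonian with $\tau$-independent multipliers. Each state of Theorem 2 is such an eigenvector. Conversely, suppose that such an eigenvector, with $N_\pm>0$, satisfies QAP for one $t>0$. Then $u_\pm$ and $F(d_\pm)$ do not depend on $\tau$. Hence $d_\pm\equiv p$, by continuity if $q=0$ and by (iii) if $q>0$. Equation (\ref{d}) and the relation $t=\sum_\pm(2N_\pm p-qN_\pm')$ are now linear in the multipliers, and rescaling them produces every $t>0$. The two definitions therefore select the same states.

The fractional levels come from superpositions, such as (\ref{two}), inside a degenerate eigenspace. They are missed if one follows a single eigenvalue labelled by occupation numbers. A vector $|n_+,n_-\rangle$ with $n_+\neq n_-$ is never stationary by itself, since it violates Eq.~(\ref{init}).

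The \emph{variations} in Eq.~(\ref{qap}) must be allowed to depend on $\tau$, even though the stationary multipliers need not. Static variations give only $\int_0^1C_\pm d\tau=0$, and this does not determine the energy. For example, let $q=0$, $\psi=|n,n\rangle$ with $P^2+n-a>0$, and $N_\pm=2\pi l$ with a positive integer $l$. Then $d_\pm=p(\sigma\pm2\pi l\tau)$. The averaged conditions and Eq.~(\ref{X}) hold for every $p$ with
\begin{equation}
\oint p^2=P^2+n-a,\qquad\oint p=\frac t{8\pi l}.
\end{equation}
Such functions exist for all large $l$, so one vector would have infinitely many energies. The pointwise condition (\ref{C}) excludes every nonconstant $p$ here.

The ordinary physical states can be recognized from the modulus of the amplitude. Take a balanced $\psi$ with the constant multipliers above, and add $\epsilon\,\xi(\sigma\pm\omega_\pm\tau)$ to one of the $N_\pm$. To first order $U_1$ is multiplied on the right by $1+i\epsilon\oint\xi T_\pm$. Thus $1-|K|^2=\epsilon^2\mathcal V+o(\epsilon^2)$, where $\mathcal V$ is the variance of $\oint\xi T_\pm$ in $\psi$. The vectors $L^\pm_m\psi$ with different $m$ are orthogonal, and Eq.~(\ref{vir}) gives
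\begin{align}
\mathcal V={}&\xi_0^2\,\|(n_\pm-\nu)\psi\|^2+2\sum_{m>0}|\xi_m|^2\|L_m^\pm\psi\|^2\notag\\
&+\sum_{m>0}|\xi_m|^2\Big[2m(P^2+\nu)+\frac c{12}(m^3-m)\Big],
\end{align}
where $\xi_m$ are the Fourier coefficients of $\xi$. The second line is a lower bound that depends on $\psi$ only through its level. It is attained for all $\xi$ and both signs exactly when $n_\pm\psi=\nu\psi$ and $L_m^\pm\psi=0$ for all $m>0$. This is the closed-string form of the physical state conditions of \cite{JPP}.

\section{\textbf{NON-STATIONARY STATES IN THE COVARIANT THEORY}}

Now assume Eq.~(\ref{crit}). We say that $\psi$ \emph{propagates} for a time $t>0$ if some transition $\psi\to\chi$ with $X\equiv t$ has a stationary point with $N_\pm>0$ and $|K|=1$.

Suppose that $\psi$ propagates. By Eq.~(\ref{init}), $\langle T_+\rangle$ and $\langle T_-\rangle$ are the same function $u=F(p)$. By (i) and (ii), $p=g^*W$ with $W\neq0$. Apply (\ref{sub}) with $f=g^{-1}$, so that $p$ becomes the constant $W$. The derivative of Eq.~(\ref{X}) gives $\Phi_+^*W=\Phi_-^*W$. By (ii), $\Phi_+-\Phi_-$ is constant, and by Eq.~(\ref{X}) it equals $t/2W$. It is positive because $N_\pm>0$, so $W>0$. Writing $\Phi_\pm=b\pm t/4W$ with $b\in\mathcal D$, using Eq.~(\ref{rep}) and undoing the substitution, we find
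\begin{equation}
\chi\propto V(h)\exp\Big[\frac{it(M_++M_-)}{4W}\Big]V(g^{-1})\psi \label{evol}
\end{equation}
for some $h\in\mathcal D$.

We return to the original $p$. The relation $F(p)=u$ says that $y=e^{\Pi/q}$ solves Hill's equation
\begin{equation}
\mathcal Ly\equiv-q^2y''+uy=0, \label{hill}
\end{equation}
with $y(\sigma+2\pi)=e^{2\pi W/q}y(\sigma)$. The two Floquet multipliers have product one. Hence $y$ is the only growing Floquet solution up to a factor, and $\psi$ determines $p$. Moreover, for periodic $z$,
\begin{equation}
\oint z\mathcal Lz=\oint(qz'-pz)^2 .
\end{equation}
This vanishes only for $z=0$, since $y$ is not periodic. The lowest periodic eigenvalue of $\mathcal L$ is therefore positive.

Conversely, let $\langle T_\pm\rangle=u$, and let this eigenvalue be $\kappa>0$, with eigenfunction $y_0>0$. Then $\rho=qy_0'/y_0$ has zero mean and satisfies $q\rho'=u-\kappa-\rho^2$. So $\rho$ is a strict subsolution of the equation $qp'=u-p^2$, while a large constant $B$ is a supersolution. The period map of this equation sends $[\rho(0),B]$ into itself and has a fixed point. The resulting periodic solution has $p>\rho$, and hence $W=\oint p>0$. By (ii) and Eq.~(\ref{cov}), $\langle T_\pm\rangle=W^2$ in the state $V(g^{-1})\psi$. By Theorem 1 this state propagates for any $t$, with $N_\pm=t/4W$. Then $\psi$ propagates too, by (\ref{sub}).

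Finally, Eq.~(\ref{cov}) gives
\[
\langle M_\pm\rangle_{V(f)\psi}=\oint(f^*p)^2\geq W^2,
\]
with equality for $f=g^{-1}$. This completes the proof of the last result.

\medskip\noindent\textbf{Theorem 3.} \emph{Under the conditions (\ref{crit}), a state $\psi$ propagates for one $t>0$, and then for all $t>0$, if and only if $\langle T_+\rangle=\langle T_-\rangle$ and $\mathcal L$ is positive definite on periodic functions. Its energy satisfies}
\begin{equation}
W=\frac q{2\pi}\,\mathrm{arccosh}\frac\Delta2,\quad W^2=\min_{f\in\mathcal D}\langle M_\pm\rangle_{V(f)\psi},
\end{equation}
\emph{where $\Delta$ is the trace of the monodromy of Eq.~(\ref{hill}). The final state has the form (\ref{evol}), and is unique up to a phase and a reparameterization.}

\section{\textbf{CONCLUSIONS}}

The stationary states proposed in \cite{GL} exist in every dimension, and Theorem 2 lists all of them for positive multipliers. Because QAP imposes level matching only in the mean, their spectrum contains the fractional series (\ref{nu}) as well as the integers. Only the integer levels remain if the balanced vectors are also required to be invariant under rigid rotations of $\sigma$.

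In the original theory the anomaly reduces the gauge group of each chiral sector to translations or to $\widetilde{SL}(2,\mathbb R)$, whatever the boundary states. Within the family (\ref{act}), Eq.~(\ref{crit}) is the only choice that restores the full group, and it places no condition on $D$. This is world-sheet covariance. The masses in Eq.~(\ref{intro2}) do not depend on $P$, but the classical treatment of $x^0$ singles out a frame, and we have not constructed Lorentz generators.

\end{document}
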